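\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb, hyperref}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gcr}{gcr}
\DeclareMathOperator{\mcr}{mcr}

\title{\textbf{Maximal and Typical Completion Ranks of Random Patterns}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We study low rank completions of matrices whose known entries have random positions but arbitrary values. Suppose that each position of an $n\times n$ matrix is specified with probability $p$, where $np\to\infty$. We prove that, with high probability, \emph{every} choice of real values has a real completion of rank at most $(1+o(1))\,n(1-\sqrt{1-p})$. This matches the parameter count. Hence the generic complex rank, all typical real ranks and the maximal rank agree asymptotically, whereas the general bounds leave a factor of two. We obtain the same conclusion for rectangular matrices, for symmetric matrices and for dense inhomogeneous patterns.
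\end{abstract}

\section{Introduction}
A \emph{pattern} is a subset $G\subset[m]\times[n]$, which we also regard as a bipartite graph on the rows and the columns. Let $A\in K^G$ be a partial matrix over $K=\RR$ or $K=\CC$. We consider factorizations
$$A_{uv}=\sum_{i=1}^r x_{u,i}\,y_{v,i}\quad\text{for all }(u,v)\in G,\qquad x_{u,i},y_{v,i}\in K.$$
The least such $r=\rk_K(A)$ is the \emph{completion rank} of $A$.

Completion ranks appear in data recovery \cite{CR}, in algebraic combinatorics \cite{KTT}, in rigidity theory \cite{SC,KNN}, in statistics \cite{GS} and in complexity theory \cite{Val,GRW}. The standard model for the positions of the known entries is a random pattern. For such patterns we address three questions.
\begin{enumerate}
\itemsep0em
\item Is the rank of a general complex partial matrix given by counting parameters?
\item How much larger can the rank be if the completion has to be real?
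\item How much larger can it be if the entries are not general?
\end{enumerate}

We use the terminology of Bernstein, Blekherman and Sinn \cite{BBS}. The \emph{generic completion rank} $\gcr(G)$ is the value of $\rk_\CC$ on a dense open subset of $\CC^G$. A \emph{typical rank} is a value that $\rk_\RR$ takes on a nonempty open subset of $\RR^G$. There may be several of them \cite{BBS,BBL,DK}. We write $\mcr(G)$ for the \emph{maximal completion rank}, the maximum of $\rk_K(A)$ over all $A$ and both fields. Every typical rank $r$ satisfies
$$\gcr(G)\le r\le\mcr(G)\le 2\gcr(G),$$
where the last inequality comes from the argument of Blekherman and Teitler \cite{BT}. Typical ranks are also bounded by the degeneracy of the graph $G$, since one may solve for one row or column at a time \cite{BBS}. For a random $n\times n$ pattern of density $p$ this bound is about $pn$. We know of no better earlier upper bounds for the typical or maximal ranks of random patterns. For small $p$ both are at least twice the parameter count, up to lower order terms.

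Our main result, Theorem \ref{th:uniform}, closes this gap. In the square case it says that, if $np\to\infty$, then with high probability
$$\gcr(G)\,\sim\,\mcr(G)\,\sim\, n\bigl(1-\sqrt{1-p}\,\bigr).$$
Thus, if a random half of the entries is prescribed, rank $0.293\,n$ suffices for large $n$, even when the values are chosen by an adversary who sees the pattern. Theorem \ref{th:kernel} treats inhomogeneous patterns and Theorem \ref{th:sym} treats symmetric matrices. All these results are asymptotic; we do not determine the exact list of typical ranks.

In the first part of the paper we study real factorizations of the \emph{zero} partial matrix. One such factorization with surjective differential bounds the ranks of all partial matrices at once. Linearizing at a point that is mapped to zero is a known device in pole placement \cite{Wang,RSW}. We build our factorization from small blocks, in the spirit of the splitting theorem of Gross and Sullivant \cite{GS} and of the rigid partitions of Krivelevich, Lew and Michaeli \cite{KLM}.

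In the second part we show that a random block is almost independent up to the parameter count, and we deduce the theorems. The first question has a counterpart for generic rigidity of random graphs, studied in \cite{LNPR,KLM,PP}. Like \cite{LNPR}, we follow the closure of a random graph in a matroid as the density grows. We control it by a maximum principle similar to the Hamilton--Jacobi method for disordered systems \cite{Mou}. The Appendix contains a standard estimate on random graphs.

\section{Null Factorizations}\label{sec:null}

\begin{definition}[Stresses, null factorizations]
A \emph{factorization of length $r$} is a family $(x,y)$ of vectors $x_u,y_v\in\RR^r$, indexed by the rows $u$ and the columns $v$. We set
$$\mu_G(x,y):=\bigl(\langle x_u,y_v\rangle\bigr)_{(u,v)\in G}\in\RR^G,$$
and we call the factorization \emph{null} if $\mu_G(x,y)=0$. A \emph{stress} is a real matrix $\omega$, supported on $G$, such that
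\begin{equation}\label{eq:stress}
\sum_v\omega_{uv}\,y_v=0\ \text{ for every }u,\qquad \sum_u\omega_{uv}\,x_u=0\ \text{ for every }v.
\end{equation}
The union of the supports of all stresses is denoted by $\Sigma(x,y)\subset G$.
\end{definition}

The stresses form the orthogonal complement of the image of the differential of $\mu_G$ at $(x,y)$.

\begin{proposition}\label{prop:null}
If $G$ has a null factorization of length $r$ with no nonzero stress, then $\mcr(G)\le r$.
\end{proposition}
\begin{proof}
The differential of $\mu_G$ at this point is surjective, over $\RR$ and hence over $\CC$. So for either field the image of $\mu_G$ contains a neighborhood of $0\in K^G$. As $\mu_G(\lambda x,y)=\lambda\mu_G(x,y)$, the image is all of $K^G$.
\end{proof}

Stresses with a small support are cheap to remove. A graph is \emph{$h$-degenerate} if every nonempty set of its edges has a vertex that lies on at least one and at most $h$ of these edges.

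\begin{lemma}\label{lem:repair}
Let $(x,y)$ be a null factorization of length $r$. If $\Sigma(x,y)$ is $h$-degenerate, then $\mcr(G)\le r+2h$.
\end{lemma}
\begin{proof}
Choose vectors $\alpha_u,\beta_v\in\RR^h$ such that any $h$ or fewer of them are linearly independent. The vectors
$$x_u'=(x_u,\alpha_u,0),\qquad y_v'=(y_v,0,\beta_v)$$
form a null factorization of length $r+2h$. A stress $\omega$ of $(x',y')$ is also a stress of $(x,y)$, so it is supported on $\Sigma(x,y)$. If $\omega\ne0$, then some row or column of $\omega$ has between $1$ and $h$ nonzero entries. By \eqref{eq:stress} these give a linear relation among at most $h$ of the vectors $\beta_v$ or $\alpha_u$, which is impossible. Thus Proposition \ref{prop:null} applies.
\end{proof}

\begin{definition}[Redundant entries]
A factorization is \emph{generic} if all its coordinates are algebraically independent over $\mathbb Q$. An entry of $G$ is \emph{$k$-redundant} if it belongs to $\Sigma(x,y)$ for a generic factorization of length $k$.
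\end{definition}

This notion does not depend on the choice of the generic factorization. A redundant entry stays redundant in any larger pattern. By generic smoothness, $\gcr(G)\le k$ if and only if $G$ has no $k$-redundant entries.

\begin{example}\label{ex:triangle}
Some assumption on the pattern is needed for $\mcr$ to be close to $\gcr$. Let $G=\{(u,v)\in[n]^2:u\le v\}$. Ones on the diagonal and zeros above it force rank $n$, so $\mcr(G)=n$. However, $G$ is $\lceil n/2\rceil$-degenerate. As in the proof of Lemma \ref{lem:repair}, a generic factorization of this length has no nonzero stress, so $\gcr(G)\le\lceil n/2\rceil$.
\end{example}

\subsection{Splitting a Random Pattern}

\begin{definition}[$G(m,n,W)$, $R_k$]
Let $W:[0,1]^2\to[0,1]$ be measurable. Take independent uniform random variables $s_u,t_v,\xi_{uv}\in[0,1]$, for $u\in[m]$ and $v\in[n]$, and put
$$G(m,n,W):=\{(u,v):\xi_{uv}<W(s_u,t_v)\}.$$
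Let $R_k(m,n,W)$ be the expected number of $k$-redundant entries of this pattern. If $W$ is the constant $p$, we write $G(m,n,p)$ and $R_k(m,n,p)$.
\end{definition}

Fix a number $p$ with $\sup W\le p\le1$, and positive integers $a,b,k,L,M$ such that $L$ divides $M$. Put $m=aM$ and $n=bM$.

\begin{algorithm}\label{alg:split}
\underline{Input}: A sample $G$ of $G(m,n,W)$, with the variables $\xi_{uv}$.
\underline{Output}: A null factorization of length $kM$.
\begin{enumerate}
\itemsep0em
\item In a way fixed in advance, split the rows into classes $U_1,\dots,U_M$ of size $a$, and form $M/L$ disjoint \emph{groups}, each consisting of $L$ classes and $Lb$ columns.
\item Call a class $U_j$ \emph{available} to a column $v$ if they are in the same group and $\xi_{uv}\ge p$ for all $u\in U_j$. Every column with an available class picks one, uniformly and independently.
\item Let $V_j$ be the set of columns that picked $U_j$, keeping only the first $b$ if there are more. Call a column \emph{idle} if it lies in no $V_j$.
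\item Take a generic factorization $(\alpha,\beta)$ of length $k$. In $\RR^M\otimes\RR^k$ set
$$x_u=e_i\otimes\alpha_u\ \ (u\in U_i),\qquad y_v=e_j\otimes\beta_v\ \ (v\in V_j),\qquad y_v=0\ \ (v\text{ idle}).$$
\end{enumerate}
\end{algorithm}

\begin{proposition}\label{prop:split}
The output of Algorithm \ref{alg:split} is a null factorization, and
\begin{equation}\label{eq:split}
\EE\,|\Sigma(x,y)|\le M^2R_k(a,b,W)+pmn\Bigl(\frac LM+e^{-L(1-p)^a}+\frac1{\sqrt b}\Bigr).
\end{equation}
\end{proposition}
\begin{proof}
We have $\langle x_u,y_v\rangle=0$ unless $(u,v)\in U_j\times V_j$ for some $j$. In that case $\xi_{uv}\ge p$, so $(u,v)\notin G$. Hence the factorization is null.

Let $\omega$ be a stress. Taking components of \eqref{eq:stress} along $e_j$ and $e_i$ gives
$$\sum_{v\in V_j}\omega_{uv}\beta_v=0,\qquad\sum_{u\in U_i}\omega_{uv}\alpha_u=0.$$
So the restriction of $\omega$ to the block $G_{ij}=G\cap(U_i\times V_j)$ is a stress of a generic factorization of length $k$. Consequently every entry of $\Sigma(x,y)$ is of one of three kinds:
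\begin{enumerate}
\itemsep0em
\item its row and its column are in the same group;
\item they are in different groups, and the column is idle;
\item it is $k$-redundant in a block $G_{ij}$ with $U_i$ and $U_j$ in different groups.
\end{enumerate}
There are $mnL/M$ positions inside the groups. Thus the first kind contributes at most $pmnL/M$ in expectation.

The sets $V_j$ depend only on the variables $\xi_{uv}$ inside the groups and on the choices in step 2. They are independent of all $s_u,t_v$ and of the variables $\xi_{uv}$ between different groups. Given the sets $V_j$, a block of the third kind is therefore distributed as $G(a,|V_j|,W)$, with $|V_j|\le b$. So the third kind contributes at most $M^2R_k(a,b,W)$. For the same reason, the second kind contributes at most $pm$ times the expected number of idle columns.

A column has no available class with probability $(1-(1-p)^a)^L\le e^{-L(1-p)^a}$. The number of columns that pick $U_j$ is a sum of $Lb$ independent indicators, each of mean at most $1/L$ by symmetry. Its mean and variance are at most $b$, so its expected excess over $b$ is at most $\sqrt b$. Hence the expected number of idle columns is at most $ne^{-L(1-p)^a}+M\sqrt b$. As $M\sqrt b=n/\sqrt b$, we obtain \eqref{eq:split}.
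\end{proof}

\section{The Maximal Completion Rank}

\subsection{Random Blocks}
To use Proposition \ref{prop:split} we need to bound $R_k(a,b,p)$. Fix $k\ge1$. Let $\nu(a,b,p)$ be the expected dimension of the space of stresses of $G=G(a,b,p)$, for a generic factorization of length $k$. This is a polynomial in $p$. By \eqref{eq:stress} it vanishes if $\min(a,b)\le k$, and
$$\nu(a,b,1)=(a-k)(b-k)\quad\text{for }a,b\ge k.$$

Let $q=q(a,b,p)$ be the probability that a given position $e$ is $k$-redundant in $G\cup\{e\}$. It does not depend on $e$, and it is nondecreasing in $p$. Adding $e$ to $G\setminus\{e\}$ raises the dimension of the space of stresses by one if $e$ becomes redundant, and leaves it unchanged otherwise. Therefore
\begin{equation}\label{eq:russo}
\frac{\partial\nu}{\partial p}=ab\,q,\qquad R_k(a,b,p)=p\,ab\,q.
\end{equation}

\begin{lemma}\label{lem:row}
If $pb\ge k$, then
$$\nu(a,b,p)-\nu(a-1,b,p)\le(pb-k)\,q(a,b,p)+\sqrt{pb}.$$
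\end{lemma}
\begin{proof}
Put $\lambda=pb$. Suppose that the last row of $G$ has $D$ entries, of which $Z$ are redundant. Then $D$ is binomial with mean $\lambda$, and $\EE Z=\lambda q$.

Restrict the stresses of $G$ to the last row. The kernel of this map is the space of stresses of the first $a-1$ rows. The image consists of linear relations among $Z$ generic vectors of $\RR^k$, so it has dimension at most $(Z-k)_+$. Considering the cases $Z\le\lambda$ and $Z>\lambda$, and using $Z\le D$, we get
$$(Z-k)_+\le\Bigl(1-\frac k\lambda\Bigr)Z+(D-\lambda)_+.$$
Now take expectations and note that $\EE(D-\lambda)_+\le\sqrt{\operatorname{Var}D}\le\sqrt\lambda$.
\end{proof}

By \eqref{eq:russo} and Lemma \ref{lem:row}, deleting a row can be compensated by raising the density. This lets us compare a random block with a smaller complete one.

\begin{proposition}\label{prop:block}
Let $a,b\ge k$ and $0<\delta<1$. If $pab\le(1-\delta)\,k(a+b-k)$, then
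$$R_k(a,b,p)\le4\delta^{-1}\sqrt k\,(a+b).$$
\end{proposition}
\begin{proof}
Put $T=k^{3/2}$. For integers $a,b\ge k$ and $p\in[0,1]$ define
$$z=pab-k(a+b-k),\qquad\Psi(a,b,p)=\nu(a,b,p)-\frac{z_+^2}{2T}-4\sqrt k\,(a+b).$$
We claim that $\Psi\le0$. Otherwise, on some set $\{k\le a\le a_0,\ k\le b\le b_0,\ 0\le p\le1\}$ the function $\Psi$ attains a positive maximum, at a point $(a,b,p)$. There $\nu>0$, so $a,b>k$, $p>0$ and $q>0$.

As $p>0$, we have $\partial\Psi/\partial p\ge0$, with equality if $p<1$. By \eqref{eq:russo} this says $z_+\le Tq$, and in particular $z\le T$. If $p=1$, then $\nu=(a-k)(b-k)=z\le T\le\sqrt k\,a$, which contradicts $\Psi>0$. Hence $p<1$, and
$$q=z/T,\qquad0<z\le T.$$
Rows and columns play the same role, so we may assume $a\ge b$. Then
$$d:=pb-k=\frac{z+k(b-k)}a\qquad\text{satisfies}\qquad0<d\le\sqrt k+k\le2k.$$
Replacing $a$ by $a-1$ replaces $z$ by $z-d$, and $z^2-(z-d)_+^2\ge2zd-d^2$. By Lemma \ref{lem:row},
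\begin{align*}
\Psi(a,b,p)-\Psi(a-1,b,p)&\le dq+\sqrt{3k}-\frac{zd}T+\frac{d^2}{2T}-4\sqrt k\\
&\le(\sqrt3+2-4)\sqrt k<0.
\end{align*}
This contradicts maximality and proves the claim.

Return to $a,b,p$ as in the statement, and let $P=k(a+b-k)/(ab)\le1$. The claim gives $\nu(a,b,P)\le4\sqrt k\,(a+b)$. Since $q$ is nondecreasing and $P-p\ge\delta P\ge\delta p$, we conclude from \eqref{eq:russo} that
\[\nu(a,b,P)\ge(P-p)\,ab\,q(a,b,p)\ge\delta R_k(a,b,p).\qedhere\]
\end{proof}

\subsection{Uniform Patterns}
Below, ``with high probability'' means with probability tending to $1$ as $n\to\infty$. We use repeatedly that $\mcr$ does not decrease when the pattern is enlarged.

\begin{theorem}\label{th:uniform}
Fix $C\ge1$ and $\eta>0$. Let $m$ and $p$ depend on $n$ so that $m\le n\le Cm$ and $pm\to\infty$. Let $\rho$ be the smaller root of
$$\rho\,(m+n-\rho)=pmn.$$
Then with high probability the pattern $G=G(m,n,p)$ satisfies
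$$(1-\eta)\rho\le\gcr(G)\le\mcr(G)\le(1+\eta)\rho.$$
In particular, all typical ranks of $G$ lie between these bounds.
\end{theorem}
\begin{proof}
Let $f(r)=r(m+n-r)$. For an integer $r\le m$, this is the dimension of the variety of $m\times n$ matrices of rank at most $r$. The function $f$ increases on $[0,m]$ and $f(m)=mn$. Hence $\rho\le m$, and $\rho\ge pm/2\to\infty$. Fix $0<\eps<1$. For $0\le r\le m$ we have
\begin{equation}\label{eq:concave}
f(r)-f((1-\eps)r)=\eps r(m+n-2r)+\eps^2r^2\ge\eps^2f(r).
\end{equation}
Counting dimensions gives $f(\gcr(G))\ge|G|$. With high probability $|G|>(1-\eps^2)pmn$, and then $\gcr(G)\ge(1-\eps)\rho$ by \eqref{eq:concave}. This proves the lower bound.

For the upper bound put $r=\rho/(1-\eps)$. We show that $\mcr(G)\le(1+4\eps)r$ with high probability, which suffices as $\eps$ is arbitrary. Since $\mcr(G)\le m$, we may assume $r<m$. Then \eqref{eq:concave} gives
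\begin{equation}\label{eq:slack}
p\le(1-\eps^2)\Bigl(1-\bigl(1-\tfrac rm\bigr)\bigl(1-\tfrac rn\bigr)\Bigr)\le1-\eps^2.
\end{equation}

Fix an integer $k\ge3/\eps$, independent of $n$, and let $L=\lceil k\exp(2k/\eps^2)\rceil$. Let $M$ be the least multiple of $L$ with $kM\ge(1+\eps)r$, and put
$$a=\lceil m/M\rceil,\qquad b=\lceil n/M\rceil,\qquad m'=aM,\qquad n'=bM.$$
We have $M\to\infty$. For large $n$ also $M\le3r/k\le m$, so that $m'\le2m$, $n'\le2n$ and $a,b\ge k/3$. Moreover, $km/r\ge3/\eps$ implies
$$a\le\frac{km}{(1+\eps)r}+1\le\frac{km}r,\qquad\text{and likewise}\qquad b\le\frac{kn}r.$$
We regard $G$ as a part of $G'=G(m',n',p)$, apply Algorithm \ref{alg:split} to $G'$, and estimate the two terms of \eqref{eq:split}.

If $\min(a,b)\le k$, then $R_k(a,b,p)=0$. Otherwise \eqref{eq:slack} and the bounds on $a,b$ give
$$p\le(1-\eps^2)\Bigl(1-\bigl(1-\tfrac ka\bigr)\bigl(1-\tfrac kb\bigr)\Bigr)=(1-\eps^2)\,\frac{k(a+b-k)}{ab},$$
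and Proposition \ref{prop:block} applies. In both cases
$$M^2R_k(a,b,p)\le4\eps^{-2}\sqrt k\,M(m'+n')\le48\,\eps^{-2}k^{-1/2}\,rn.$$
Next, $pa\le pkm/r\le2k$. Hence $(1-p)^a\ge\exp(-pa/(1-p))\ge\exp(-2k/\eps^2)$, and so $L(1-p)^a\ge k$. Also $pm'n'\le8rn$ and $L/M\to0$. Altogether, for large $n$,
\begin{equation}\label{eq:small}
\EE\,|\Sigma(x,y)|\le C_1k^{-1/2}\,rn,
\end{equation}
where $C_1$ depends only on $\eps$.

Let $h=\lceil\eps r\rceil$, $N=m'+n'$ and $\theta=\eps/(8C)$. Then $n\le N\le4Cm$, so $h\ge\theta pN$. By Lemma \ref{lem:sparse}, with high probability every subgraph of $G'$ with at most $\theta\eps rn/(4e)$ edges is $h$-degenerate. By \eqref{eq:small} and Markov's inequality, $\Sigma(x,y)$ is therefore $h$-degenerate with probability at least $1-C_2k^{-1/2}-o(1)$, where $C_2$ depends only on $\eps$ and $C$. In that event Lemma \ref{lem:repair} gives, for large $n$,
$$\mcr(G)\le\mcr(G')\le kM+2h\le(1+3\eps)r+kL+2\le(1+4\eps)r.$$
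Thus the upper limit of the probability that $\mcr(G)>(1+4\eps)r$ is at most $C_2k^{-1/2}$. This probability does not involve $k$, so it tends to zero.
\end{proof}

Valiant \cite{Val} showed that any $n\times n$ matrix can be brought to rank at most $r$ by changing $(n-r)^2$ entries, and that a general matrix needs this many. In his upper bound the positions depend on the matrix. Asymptotically, they may be fixed in advance.

\begin{corollary}
Let $0<\kappa<1$ and $r=\lfloor\kappa n\rfloor$. There is a set $S$ of $(1+o(1))(n-r)^2$ positions such that every real $n\times n$ matrix agrees outside $S$ with a real matrix of rank at most $r$. The same holds over $\CC$.
\end{corollary}
\begin{proof}
For $0<\kappa'<\kappa$, apply Theorem \ref{th:uniform} with $m=n$ and $1-p=(1-\kappa')^2$, so that $\rho=\kappa'n$. Take for $S$ the complement of the pattern. Then let $\kappa'$ tend to $\kappa$ slowly with $n$.
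\end{proof}

\subsection{Inhomogeneous Patterns}
For nonconstant $W$ we have no formula for the generic rank. We can still compare it with the maximal rank, because the blocks in Algorithm \ref{alg:split} are smaller samples of the same model.

\begin{theorem}\label{th:kernel}
Suppose that $\sup W<1$, and let $G_n=G(n,n,W)$. There is a constant $c=c(W)$ such that both $\gcr(G_n)/n$ and $\mcr(G_n)/n$ converge to $c$ in probability.
\end{theorem}
\begin{proof}
Put $p=\sup W$, $g_n=\EE\gcr(G_n)$ and $c=\liminf g_n/n$. Deleting a row or a column lowers $\gcr$ by $0$ or $1$. Hence changing the pattern within one row or column changes $\gcr$ by at most $1$. The pattern $G_n$ is a function of $2n$ independent variables: the tuples $(s_u,\xi_{u1},\dots,\xi_{un})$ and the numbers $t_v$. Each of them affects only one row or one column. McDiarmid's bounded differences inequality \cite{McD} gives, for every $\eps>0$,
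\begin{equation}\label{eq:conc}
\Pr\bigl(|\gcr(G_n)-g_n|\ge\eps n\bigr)\le2e^{-\eps^2n}.
\end{equation}
In particular, $\gcr(G_n)\ge(c-2\eps)n$ with high probability.

There are arbitrarily large integers $a\ge1/\eps$ with $g_a\le(c+\eps)a$. Fix one, and put $b=a$ and $k=\lceil(c+2\eps)a\rceil$. By \eqref{eq:conc} we have $R_k(a,a,W)\le2a^2e^{-\eps^2a}$. As $p<1$, we may fix $L$ with $e^{-L(1-p)^a}\le a^{-1/2}$. Let $M$ be the least multiple of $L$ with $aM\ge n$. Proposition \ref{prop:split}, applied to $G_{aM}\supset G_n$, gives
$$\EE\,|\Sigma(x,y)|\le\bigl(2e^{-\eps^2a}+2a^{-1/2}+o(1)\bigr)n^2.$$
A bipartite graph with at most $h^2$ edges is $h$-degenerate. Take $h=\lceil\eps n\rceil$. By Markov's inequality and Lemma \ref{lem:repair},
$$\mcr(G_n)\le kM+2h\le(c+6\eps)n$$
holds except with probability at most $2\eps^{-2}(e^{-\eps^2a}+a^{-1/2})+o(1)$. Since $a$ can be arbitrarily large, $\mcr(G_n)\le(c+6\eps)n$ with high probability. Together with $\gcr\le\mcr$ this proves the theorem.
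\end{proof}

\subsection{Symmetric Patterns}
A symmetric pattern is a graph $\Gamma$ on $[n]$, with loops marking the specified diagonal entries. We define $\gcr^s(\Gamma)$ and $\mcr^s(\Gamma)$ as before, now using symmetric completions of any signature, as in \cite{BBL}.

\begin{theorem}\label{th:sym}
Fix $\eta>0$. Suppose that $np\to\infty$, and put $\rho=n(1-\sqrt{1-p})$. Let $\Gamma$ be the Erd\H os--R\'enyi graph on $[n]$ with edge probability $p$, together with an arbitrary set of loops. Then with high probability
$$(1-\eta)\rho\le\gcr^s(\Gamma)\le\mcr^s(\Gamma)\le(1+\eta)\rho.$$
\end{theorem}
\begin{proof}
We keep $f,\eps,r,k,L,h$ from the proof of Theorem \ref{th:uniform}, with $m=n$. Symmetric matrices of rank at most $j$ form a variety of dimension $(f(j)+j)/2$. With high probability $\Gamma$ has $(1+o(1))pn^2/2$ edges. As $n=o(pn^2)$, the lower bound follows from \eqref{eq:concave}.

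For the upper bound we may assume that $r<n$ and that all loops are present. Let $B$ be a nondegenerate symmetric bilinear form on $\RR^\ell$. Consider the map that sends vectors $z_1,\dots,z_n\in\RR^\ell$ to $(B(z_u,z_w))_{uw\in\Gamma}$. Its differential is surjective if and only if there is no nonzero symmetric matrix $\omega$, supported on $\Gamma$, with
\begin{equation}\label{eq:symstress}
\sum_w\omega_{uw}z_w=0\quad\text{for every }u.
\end{equation}
The image is closed under multiplication by positive numbers. So, as in Proposition \ref{prop:null}, a zero of this map with surjective differential shows that $\mcr^s(\Gamma)\le\ell$.

Let $M$ be the least multiple of $L$ with $2kM\ge(1+\eps)r$, and let $a=b=\lceil n/(2M)\rceil$. Enlarge $\Gamma$ to a random graph on $2aM$ vertices, again with all loops. Call a fixed half of the vertices rows and the other half columns, and run Algorithm \ref{alg:split} on the edges between the halves. In $\RR^{kM}\oplus\RR^{kM}$ put
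$$z_u=(x_u,0),\qquad z_v=(0,y_v),\qquad B\bigl((x,y),(x',y')\bigr)=\langle x,y'\rangle+\langle x',y\rangle.$$
Then $B$ vanishes on all edges and loops of $\Gamma$.

The vectors of the $2M$ classes $U_i,V_j$ lie in independent subspaces of dimension $k$. Hence a solution of \eqref{eq:symstress}, restricted to the edges between two distinct classes, is a stress of a generic factorization of length $k$. All edges between different groups are independent of the sets $V_j$. Let $\Sigma$ be the set of edges, other than loops, on which some solution of \eqref{eq:symstress} is nonzero. The count in the proof of Proposition \ref{prop:split} gives
$$\EE\,|\Sigma|\le(2M)^2R_k(a,a,p)+p\,(2aM)^2\Bigl(\frac LM+e^{-L(1-p)^a}+\frac1{\sqrt a}\Bigr).$$
The estimates leading to \eqref{eq:small} apply with $2M$ in place of $M$. By Lemma \ref{lem:sparse}, $\Sigma$ is $h$-degenerate with probability at least $1-C_3k^{-1/2}-o(1)$, where $C_3$ depends only on $\eps$.

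In that event, add an orthogonal summand $\RR^{h+1}\oplus\RR^{h+1}$ with a form of the same type. Append to every $z_w$ a vector $(\gamma_w,0)$, where any $h+1$ or fewer of the $\gamma_w$ are linearly independent. The form still vanishes on $\Gamma$. A nonzero solution of \eqref{eq:symstress} for the new vectors would be supported on $\Sigma$ and the loops. It would then have a row with between $1$ and $h+1$ nonzero entries, contrary to the choice of the $\gamma_w$. Hence $\mcr^s(\Gamma)\le2kM+2h+2\le(1+4\eps)r$ for large $n$. We finish by letting $k$ grow, as before.
\end{proof}

\section{Appendix}

\begin{lemma}\label{lem:sparse}
Fix $0<\theta\le1$. Consider a random simple graph on $N$ vertices whose edges appear independently, each with probability at most $p$. Let $h\ge\theta pN$ be an integer. With probability tending to $1$ as $h\to\infty$, every subgraph with at most $\theta hN/(4e)$ edges is $h$-degenerate.
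\end{lemma}
\begin{proof}
Let $1\le j\le\theta N/(2e)$. The number of edges spanned by a fixed set of $j$ vertices has mean at most $pj^2/2$. By the Chernoff bound, it is at least $hj/2$ with probability at most
$$\Bigl(\frac{epj}h\Bigr)^{hj/2}\le\Bigl(\frac{ej}{\theta N}\Bigr)^{hj/2}.$$
There are at most $(eN/j)^j$ such sets, and $ej/(\theta N)\le1/2$. So, for $h\ge2$, the probability that this happens for some $j$ and some set is at most
$$\sum_{j\ge1}\bigl(2e^2\theta^{-1}2^{-h/2}\bigr)^j=o(1).$$
Suppose it happens for none. A subgraph that is not $h$-degenerate contains a graph of minimum degree greater than $h$, say on $j$ vertices. This graph has more than $hj/2$ edges. Hence $j>\theta N/(2e)$, and the number of edges exceeds $\theta hN/(4e)$.
\end{proof}

\end{document}
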